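\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\meas}{meas}
\allowdisplaybreaks

\title[Extreme values of the Riemann zeta function]{Extreme values of the Riemann zeta function in all directions and in prescribed intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For fixed $\alpha\in(1/2,1)$ and every real $\theta$ we show, unconditionally, that
$$
\sup_{\sqrt T\le t\le T}\re\big(e^{-i\theta}\log\zeta(\alpha+it)\big)\ge (c_\alpha-o(1))\frac{(\log T)^{1-\alpha}}{(\log\log T)^\alpha},
$$
where $c_\alpha>1/(3-3\alpha)$, and $c_\alpha\to\infty$ as $\alpha\to1/2$. The earlier unconditional constants valid for all $\theta$ tend to zero in this limit, and for every $\alpha$ ours also exceeds those known under the Riemann Hypothesis. We also prove a dichotomy: either the lower bound for $|\zeta(\alpha+it)|$ on $[0,T]$ holds with an arbitrarily large constant, or a bound of the same order holds on $[T,2T]$, for $\zeta$ and for general $L$-functions.
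\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $\alpha\in(1/2,1)$. The Riemann Hypothesis gives $\log\zeta(\alpha+it)\ll(\log t)^{2-2\alpha}/\log\log t$ (see \cite{titch}), but the extreme values up to height $T$ are believed to have the smaller order
$$
V=V(T)=\frac{(\log T)^{1-\alpha}}{(\log\log T)^\alpha}.
$$
Here $\log\zeta$ is defined by horizontal continuation from the right, and ordinates of zeros are excluded. Montgomery \cite{mont} proved that for every real $\theta$ and all large $T$
\begin{equation}\label{mont}
\sup_{0\le t\le T}\re\big(e^{-i\theta}\log\zeta(\alpha+it)\big)\ge cV,
\end{equation}
with $c=(\alpha-1/2)^{1/2}/20$, and with $c=1/20$ under the Riemann Hypothesis. He conjectured that $V$ is the true order. The directions $\theta=0$, $\pi$ and $\pm\pi/2$ correspond to large values, small values and the argument of $\zeta$.

For $\theta=0$, Aistleitner \cite{aist} obtained $c=0.18(2\alpha-1)^{1-\alpha}$ by introducing very long resonators into the method of Soundararajan \cite{sound}. Bondarenko and Seip \cite{bs2} then found a constant which is at least $1/(2-2\alpha)$ and grows like $\sqrt{|\log(2\alpha-1)|/2}$ as $\alpha\to1/2$, and Dong and Wei \cite{dw} gained a further factor $2$ in this limit. These arguments rest on positivity, which ties them to the direction $\theta=0$, to intervals beginning near the origin, and to Dirichlet series with non-negative coefficients. This paper is concerned with these three restrictions.

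Long resonators were applied to other directions by Jaskari \cite{jask} and, for $\cos\theta>0$, by Yang and Zhao \cite{yz}. The strongest result for general $\theta$ that we know of is due to Dong, Yang, Zhao and Zhou \cite{dyzz}, whose constant we now define. For a finitely supported probability vector $P=(P(j))_{j\in\mathbb Z}$ put
$$
H(P)=-\sum_jP(j)\log P(j),\qquad G(P)=\sum_j\sqrt{P(j)P(j+1)}.
$$
A \emph{profile} is a step function $x\mapsto P_x$ on $(0,\infty)$, with finitely many steps, which equals the point mass at $0$ outside a compact subinterval. Let
\begin{equation}\label{E}
\mathcal E_\alpha=\sup\frac{\int_0^\infty x^{-\alpha}G(P_x)\,dx}{\left(\int_0^\infty H(P_x)\,dx\right)^{1-\alpha}},
\end{equation}
the supremum being over profiles with positive denominator. This number is finite, and by \cite[Theorem 1.6]{dyzz} the bound \eqref{mont} holds for all $\theta$ if $c$ is smaller than one of
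\begin{equation}\label{old}
\Big(\alpha-\frac12\Big)^{1-\alpha}\mathcal E_\alpha,\qquad
\frac12\Big(\frac{2\alpha-1}{2-\alpha}\Big)^{1-\alpha}\mathcal E_\alpha,\qquad
\frac12\,\mathcal E_\alpha,
\end{equation}
where the third value requires the Riemann Hypothesis. Like Montgomery's, the two unconditional constants tend to $0$ as $\alpha\to1/2$. Our main result removes this degeneration.

\begin{theorem}\label{th1}
Let $\alpha\in(1/2,1)$, and put $c_\alpha=(\alpha/2)^{1-\alpha}\mathcal E_\alpha$. As $T\to\infty$ we have, uniformly in $\theta\in\mathbb R$,
$$
\sup_{\sqrt T\le t\le T}\re\big(e^{-i\theta}\log\zeta(\alpha+it)\big)\ge(c_\alpha-o(1))\frac{(\log T)^{1-\alpha}}{(\log\log T)^\alpha}.
$$
The constant satisfies $c_\alpha>1/(3-3\alpha)$ for all $\alpha$, as well as
$$
c_\alpha\ge(1+o(1))\sqrt{\tfrac12|\log(2\alpha-1)|}\quad(\alpha\to1/2),\qquad
c_\alpha\ge\frac{1+o(1)}{1-\alpha}\quad(\alpha\to1).
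$$
\end{theorem}

Since $\alpha/2>\alpha-1/2$ and $(\alpha/2)^{1-\alpha}>1/2$, the constant $c_\alpha$ is larger than all three numbers in \eqref{old}, including the conditional one, for every $\alpha$. Theorem~\ref{th1} comes with a bound for the measure, which extends the range $\kappa\le\alpha-1/2$ of \cite[Theorem 1.6]{dyzz}.

\begin{theorem}\label{th2}
Let $\alpha\in(1/2,1)$, $0<\kappa\le\alpha/2$ and $0<\tau<\kappa^{1-\alpha}\mathcal E_\alpha$. For all large $T$ and all real $\theta$,
$$
\meas\big\{t\in[0,T]:\ \re\big(e^{-i\theta}\log\zeta(\alpha+it)\big)\ge\tau V\big\}\ge T^{1-\kappa}.
$$
\end{theorem}

The other two restrictions are the subject of questions recorded at the end of \cite{aist}. On $[T,2T]$, and for general $L$-functions, the known lower bounds have the smaller order $(\log T)^{1-\alpha}/\log\log T$; see \cite{bala,ap}.\footnote{For $\alpha\ge3/4$ a bound of order $V$ on $[T/2,T]$ is stated in \cite[Theorem 1]{bs2}. The resonator used for it in the arXiv version contains only the primes $p\le\log T/(2\log\log T)$, for which $\sum p^{-\alpha}=o(V)$, so we regard this case as open too.} Aistleitner and Pa\'nkowski \cite{ap} conjectured that this can be raised to $V$.

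Call $F(s)=\sum a(n)n^{-s}$ \emph{admissible} if it has the following three properties.
\begin{itemize}
\item The function $a(n)$ is multiplicative and bounded by a fixed power of the divisor function $d(n)$.
\item $F$ is analytic in $\re s>1/2$, apart from a possible pole at $s=1$, and grows at most polynomially in $|\im s|$ for $\re s\ge\alpha$.
\item We have $\sum_{y<p\le2y}|a(p)|\gg y/\log y$ for large $y$.
\end{itemize}
Examples are $\zeta$, Dirichlet $L$-functions, $L$-functions of holomorphic newforms, and all functions in \cite[Theorem 1.2]{ap}.

\begin{theorem}\label{th3}
Fix $\alpha\in(1/2,1)$, $\delta>0$, $C\ge1$ and an admissible $F$. There is $c>0$ such that for all large $T$ and all $A\in[1,\log\log T]$ at least one of the following holds.
\begin{enumerate}
\item[(i)] We have $\log|\zeta(\alpha+it)|\ge AV$ on a subset of $[0,T]$ of measure at least $T^{1-\delta}$.
\item[(ii)] For every $U\in[0,T^C]$ we have
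$$\max_{U\le t\le U+T}\log|F(\alpha+it)|\ge cA^{-\alpha/(1-\alpha)}V.$$
\end{enumerate}
\end{theorem}

Thus Montgomery's conjectured \emph{upper} bound for $\zeta$ implies the \emph{lower} bound conjectured by Aistleitner and Pa\'nkowski, for every admissible $F$. Without any hypothesis we get
\begin{equation}\label{product}
\Big(\max_{0\le t\le T}\log|\zeta(\alpha+it)|\Big)^{\alpha}\Big(\max_{T\le t\le2T}\log|\zeta(\alpha+it)|\Big)^{1-\alpha}\gg V,
\end{equation}
which exceeds what the known bounds for the two maxima give by a factor $(\log\log T)^{(1-\alpha)^2}$. To see \eqref{product}, write the first maximum as $A_0V$, so that $A_0\ge1/2$ by Theorem~\ref{th1}. If $2A_0\le\log\log T$, use Theorem~\ref{th3} with $A=2A_0$. Otherwise the bound from \cite{ap} for the second maximum suffices.

Section~\ref{secidea} explains the obstacles and the idea used to pass them. Theorems~\ref{th1} and~\ref{th2} are deduced in Section~\ref{secproof} from lemmas whose proofs are collected in Section~\ref{seclemma}. Theorem~\ref{th3} is proved in Section~\ref{secth3}, and Section~\ref{secconc} describes what remains open.

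\section{The long resonator argument revisited}\label{secidea}

From now on $T$ is large, $L=\log T$ and $\ell=\log\log T$. Implied constants may depend on all fixed parameters, but not on $T$ or $\theta$. We write $\wh f(x)=\int f(t)e^{-itx}\,dt$, and $\Lambda_0(x)=\max(1-|x|,0)$, so that $\wh\Lambda_0\ge0$.

For $0<\kappa<1$, a \emph{$\kappa$-weight} is an even continuous function $w$, supported in $[-T/2,T/2]$, with
$$
0\le w\le T^{\kappa-1},\qquad\int w=1,\qquad\wh w\ge0.
$$
We put $w(E)=\int_Ew$. The model is the squared modulus of a resonator with about $T^\kappa$ non-negative coefficients, multiplied by a cut-off. Since $\wh w\ge0$, we have the majorant principle
\begin{equation}\label{major}
\int\Big|\sum_na_nn^{-it}\Big|^2w(t)\,dt\le\int\Big|\sum_nb_nn^{-it}\Big|^2w(t)\,dt\qquad\text{if }|a_n|\le b_n.
\end{equation}

A good weight favours those $t$ for which $\sum p^{-\alpha-it}$, taken over primes of size about $y=L\ell$, is large and positive. Replacing $t$ by $t-\theta/\log y$ turns this sum through the angle $\theta$. There are two obstacles to drawing a conclusion about $\log\zeta$.
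\begin{itemize}
\item The weight might be concentrated near zeros to the right of the critical line, where $\log\zeta$ is not described by a short sum over primes.
\item The weight might also favour large sums over the primes near $y^2,y^3,\dots$. These turn through $2\theta,3\theta,\dots$ and could cancel part of the main term. Montgomery's kernel removes them, at the price of a factor $1/2$.
\end{itemize}
If we use only the inequality $w\le T^{\kappa-1}$ and estimates for Lebesgue measure, then each obstacle forces $\kappa\ll2\alpha-1$. We use instead that $\wh w$ is non-negative and has a small integral. This means that $w$ can resonate with only few rational numbers.

\begin{lemma}\label{count}
For every $\kappa$-weight $w$ and every $Z\ge1$,
$$
\sum_{(u,v)=1,\ uv\le Z}\wh w\Big(\log\frac uv\Big)\ll T^\kappa\Big(1+\frac ZT\Big).
$$
\end{lemma}

This estimate overcomes the first obstacle for $\kappa<\alpha/(2-\alpha)$, and the second for $\kappa<\alpha/2$.

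\section{Proof of Theorems~\ref{th1} and~\ref{th2}}\label{secproof}

We first state four more lemmas. The next one is a version for $\kappa$-weights of Heath-Brown's theorem on Dirichlet polynomials over difference sets \cite{hb}. The idea of combining a majorant principle with squaring is taken from there.

\begin{lemma}\label{mean}
Let $w$ be a $\kappa$-weight, and $\eta=\max(0,(3\kappa-1)/4)$. There is an absolute constant $C_0$ such that for $N\le T$ and $|a_n|\le1$,
$$
\int\Big|\sum_{n\le N}a_nn^{-1/2-it}\Big|^2w(t)\,dt\ll e^{C_0L/\ell}\big(T^\eta+NT^{\kappa-1}\big).
$$
\end{lemma}

It leads to a zero-density estimate relative to $w$. The range of $\kappa$ does not shrink to zero as $\sigma\to1/2$.

\begin{lemma}\label{zeros}
Fix $\sigma\in(1/2,1)$, $0<\kappa<\sigma/(2-\sigma)$ and $B\ge1$. Let $E$ be the set of real $t$ for which $\zeta$ has a zero $\beta+i\gamma$ with $\beta\ge\sigma$ and $|\gamma-t|\le L^B$. There is $\delta>0$ such that $w(E)\ll T^{-\delta}$ for every $\kappa$-weight $w$.
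\end{lemma}

The following lemma controls the primes near $y^2,y^3,\dots$.

\begin{lemma}\label{primes}
Fix $B\ge1$. Let $w$ be a $\kappa$-weight, $L\le P\le L^B$ and $|c_p|\le1$. Then
$$
\int\Big|\sum_{p\le P}c_pp^{-it}\Big|\,w(t)\,dt\ll\sqrt{LP}+LP^\kappa.
$$
\end{lemma}

Finally we need a good weight. Its construction combines the choice of coefficients by entropy from \cite{dyzz} with a continuous form of the merging of nearby frequencies from \cite{aist,bs1}.

\begin{lemma}\label{resonator}
Fix $0<\kappa<1$ and $0<c<\kappa^{1-\alpha}\mathcal E_\alpha$, and let $y=L\ell$. There is $b>1$ such that for all large $T$ some $\kappa$-weight satisfies
$$
\sum_{y/b\le p\le by}\frac{\wh w(\log p)}{p^\alpha}\ge cV.
$$
\end{lemma}

The main step of the proof applies to every weight.

\begin{proposition}\label{prop}
Fix $0<\kappa<\alpha/2$, $b>1$ and $0<\tau<c$. Let $L\le y\le L^2$ and $W=y^{1-\alpha}/\log y$. Suppose that there is a $\kappa$-weight $w$ with
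$$
\sum_{y/b\le p\le by}\frac{\wh w(\log p)}{p^\alpha}\ge cW.
$$
Then for every real $\theta$ the set
$$
\mathcal F=\big\{t\in[0,T]:\ \re\big(e^{-i\theta}\log\zeta(\alpha+it)\big)\ge\tau W\big\}
$$
has measure at least $T^{1-\kappa}L^{-O(1)}$.
\end{proposition}

\begin{proof}
Fix $\tau'\in(\tau,c)$ and an integer $J$ so large that
$$c':=\Big(1-\frac1J\Big)\Big(1-\frac{\log b}J\Big)c>\tau'.$$
Fix $\sigma\in(1/2,\alpha)$ with $\kappa<\sigma/(2-\sigma)$. Put $z=L^B$, where $B=\max(2J,2/(\alpha-\sigma))$.

We use \cite[Lemma 1]{gs} in the following form: if $t\ge z+3$ and $\zeta(s)\ne0$ for $\re s>\sigma$, $|\im s-t|\le z+2$, then
$$
\log\zeta(\alpha+it)=\sum_{p^k\le z}\frac1{kp^{k(\alpha+it)}}+O\big(z^{\sigma-\alpha}(\log z)^2\log t\big).
$$
Let $\mathcal G$ be the set of $t\in[3z,T/2]$ for which there is no zero with $\beta\ge\sigma$ and $|\gamma-t|\le3z$. By Lemma~\ref{zeros} and $w\le T^{\kappa-1}$, we have $w([0,T/2]\setminus\mathcal G)=o(1)$. With $D(t)=\sum_{p\le z}p^{-\alpha-it}$ we get
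\begin{equation}\label{approx}
\log\zeta(\alpha+it+iu)=D(t+u)+O(1)\qquad(t\in\mathcal G,\ |u|\le z).
\end{equation}

The rotation is carried out by a product of two Fej\'er kernels,
$$
K(u)=\frac{1-\cos Ju}{\pi Ju^2}\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)e^{ij(\theta+u\log y)}.
$$
We have $0\le K(u)\le u^{-2}$ and
$$
\wh K(x)=\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)e^{ij\theta}\Lambda_0\Big(\frac{x-j\log y}J\Big).
$$
In particular $\int K=1$, as $\log y>J$. For $1\le j<J$ put
$$
D_j(t)=\sum_pp^{-\alpha-it}\Lambda_0\Big(\frac{\log(p/y^j)}J\Big).
$$
All primes occurring here are at most $z$. Hence
$$
\int D(t+u)K(u)\,du=\sum_{j=1}^{J-1}\Big(1-\frac jJ\Big)e^{ij\theta}D_j(t)+O(1).
$$
Since $|D|\le z$, the range $|u|>z$ contributes $O(1)$. By \eqref{approx}, for $t\in\mathcal G$,
\begin{equation}\label{conv}
\int_{-z}^z\re\big(e^{-i\theta}\log\zeta(\alpha+it+iu)\big)K(u)\,du\ge f(t)-O(1),
\end{equation}
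where
$$
f(t)=\Big(1-\frac1J\Big)\re D_1(t)-\sum_{j=2}^{J-1}|D_j(t)|.
$$

For $2\le j<J$, Lemma~\ref{primes} with $P=e^Jy^j$ and the inequality $L\le y$ give
\begin{equation}\label{harm}
\int|D_j|\,w\ll y^{-j\alpha}\big(\sqrt{Ly^j}+Ly^{j\kappa}\big)
\le y^{1-\alpha}\big(y^{-(j-1)(\alpha-1/2)}+y^{j\kappa-(j-1)\alpha}\big)=o(W),
\end{equation}
because $j\kappa<j\alpha/2\le(j-1)\alpha$. As $\wh w\ge0$, the hypothesis now yields $\int fw\ge(c'-o(1))W$. The function $f$ is even and bounded above by $O(W)$. Therefore the set
$$\mathcal T=\{t\in\mathcal G:\ f(t)\ge\tau'W\}$$
satisfies $w(\mathcal T)\gg1$, and so $\meas\mathcal T\gg T^{1-\kappa}$.

In \eqref{conv}, the real part is less than $\tau W$ when $t+u\notin\mathcal F$, and it is always at most $2z$. It follows that $\int\mathbf 1_{\mathcal F}(t+u)K(u)\,du\gg1/z$ for $t\in\mathcal T$. Integrating over $\mathcal T$ gives $\meas\mathcal F\gg T^{1-\kappa}/z$.
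\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Choose $\kappa'<\kappa$ and $\tau<\tau'<c<(\kappa')^{1-\alpha}\mathcal E_\alpha$. For $y=L\ell$ we have $W\le V$ and $W\sim V$. Apply Lemma~\ref{resonator} and Proposition~\ref{prop} with $\kappa'$ and $\tau'$ in place of $\kappa$ and $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The lower bound is the case $\kappa=\alpha/2$ of Theorem~\ref{th2}, since $T^{1-\alpha/2}>\sqrt T$. To estimate $c_\alpha$ we insert three limits of profiles into \eqref{E}.

Taking $P_x=(\frac14,\frac12,\frac14)$ on $(0,1]$ gives $G=2^{-1/2}$ and $H=\frac32\log2$. So $\mathcal E_\alpha>0.69/(1-\alpha)$, and $c_\alpha>\mathcal E_\alpha/2>1/(3-3\alpha)$.

Taking $P_x$ uniform on $N$ consecutive integers for $x\in(0,1]$ gives
$$(1-\alpha)\mathcal E_\alpha\ge(1-1/N)(\log N)^{\alpha-1}.$$
Let $\alpha\to1$ and then $N\to\infty$.

For $\alpha\to1/2$ put $\lambda=|\log(2\alpha-1)|$ and $\log X=1/((2\alpha-1)\lambda)$. Then $X^{\alpha-1/2}\to1$ and $\log\log X\sim\lambda$. On $[3,X]$ take $P_x=(q,1-2q,q)$ with $q=1/(x\log^2x)$. As $x\to\infty$, both $x^{-1/2}G(P_x)$ and $H(P_x)$ are asymptotic to $2/(x\log x)$. Hence both integrals in \eqref{E} are asymptotic to $2\lambda$, and $\mathcal E_\alpha\ge(1+o(1))\sqrt{2\lambda}$.
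\end{proof}

\section{Proofs of the auxiliary lemmas}\label{seclemma}

\begin{proof}[Proof of Lemma~\ref{count}]
Let $u/v\ne u'/v'$ be two of the fractions. The integers $uv'$ and $u'v$ are distinct, and the smaller is at most $Z$. So the logarithms $x_i$ of the fractions are at mutual distance at least $1/(2Z)$.

Fix a Schwartz function $\psi$ equal to $1$ on $[-1/2,1/2]$. From $w(t)=w(t)\psi(t/T)$ we get
$$
\sum_i\wh w(x_i)\le\frac T{2\pi}\int\wh w(\xi)\sum_i\big|\wh\psi(T(x_i-\xi))\big|\,d\xi\ll T\Big(1+\frac ZT\Big)\int\wh w.
$$
Since $w$ is continuous and $\wh w\ge0$, the last integral equals $2\pi w(0)\le2\pi T^{\kappa-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mean}]
Consider the non-decreasing function
$$
S(Z)=\sum_{mn\le Z}\frac{\wh w(\log(m/n))}{\sqrt{mn}}=\int\sum_{mn\le Z}\frac{(m/n)^{-it}}{\sqrt{mn}}\;w(t)\,dt.
$$
The integral in the lemma is at most $S(N^2)$. Put $X=T^{(1+\kappa)/2}$.

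The sum under the last integral is real, and in its square each pair $(m,n)$ occurs at most $d(m)d(n)$ times. By the Cauchy--Schwarz inequality, $\wh w\ge0$ and the divisor bound,
\begin{equation}\label{square}
S(X)^2\le e^{O(L/\ell)}S(X^2).
\end{equation}

Next let $X\le Z\le T^2$, and write $m=gu$, $n=gv$ with $(u,v)=1$. The sum of $1/g$ is $O(L)$. By Lemma~\ref{count}, the pairs with $Y<uv\le2Y$ contribute $O(T^\kappa Y^{-1/2}(1+Y/T))$ to the sum over $u,v$. Summing over dyadic $Y\in[X,Z]$, and using $T^\kappa X^{-1/2}\le T^\eta$, we obtain
\begin{equation}\label{step}
S(Z)\ll L\big(S(X)+T^\eta+T^{\kappa-1}Z^{1/2}\big).
\end{equation}

Take $Z=X^2$, and note that $T^{\kappa-1}X\le T^{2\eta}$. Then \eqref{square} gives $S(X)^2\le e^{O(L/\ell)}(S(X)+T^{2\eta})$, whence $S(X)\le e^{O(L/\ell)}T^\eta$. The lemma follows by monotonicity if $N^2\le X$, and from \eqref{step} otherwise.
\end{proof}

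\begin{proof}[Proof of Lemma~\ref{zeros}]
We follow the zero-detection method of \cite[Chapter 12]{topics}, with $w(t)\,dt$ in place of Lebesgue measure. Let $Y=T^{1/(4-2\sigma)}$. The assumption on $\kappa$ gives $\eta<(2\sigma-1)/(4-2\sigma)$ and $1-\kappa>(4-4\sigma)/(4-2\sigma)$. So for some $\delta_0>0$,
\begin{equation}\label{saving}
T^\eta Y^{1-2\sigma}\le T^{-\delta_0},\qquad T^{\kappa-1}Y^{4-4\sigma}\le T^{-\delta_0}.
\end{equation}
Put $X=T^{\delta_0/2}$, $M(s)=\sum_{n\le X}\mu(n)n^{-s}$ and $\zeta(s)M(s)=1+\sum_{n>X}c_nn^{-s}$, so that $|c_n|\le d(n)$.

The range $|t|\le L^{B+2}$ has weight $T^{\kappa-1+o(1)}$ and may be discarded. For any other $t\in E\cap[-T/2,T/2]$, the corresponding zero $\rho=\beta+i\gamma$ has $|\gamma|\ge L^2$. In
$$
e^{-1/Y}+\sum_{n>X}c_nn^{-\rho}e^{-n/Y}=\frac1{2\pi i}\int_{(2)}\zeta(\rho+s)M(\rho+s)Y^s\Gamma(s)\,ds
$$
move the contour to $\re s=1/2-\beta$. There is no pole at $s=0$. The residue at $s=1-\rho$, the range $|\im s|>L^2$ and the terms $n>YL^2$ all contribute $o(1)$. Since $|M(1/2+iu)|\le2\sqrt X$, we have either
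\begin{equation}\label{classA}
\int_{|u|\le L^{B+2}}|\zeta(\tfrac12+it+iu)|\,du\gg Y^{\sigma-1/2}X^{-1/2},
\end{equation}
or, for one of the $O(L)$ numbers $N=2^jX\le YL^2$ with $j\ge0$,
\begin{equation}\label{classB}
\Big|\sum_{N<n\le2N}c_ne^{-n/Y}n^{-\rho}\Big|\gg\frac1L.
\end{equation}

Consider \eqref{classA}. For $|v|\le T$ the approximate functional equation \cite[Theorem 4.15]{titch}, followed by completion of the sum, gives
\begin{align*}
|\zeta(\tfrac12+iv)|&\ll1+\Big|\sum_{n\le\sqrt{|v|/2\pi}}n^{-1/2-iv}\Big|\\
&\ll1+\int_{-1/2}^{1/2}\Big|\sum_{n\le\sqrt T}e^{2\pi in\xi}n^{-1/2-iv}\Big|\min\big(\sqrt T,|\xi|^{-1}\big)\,d\xi.
\end{align*}
As $\kappa-1/2\le\eta$, Lemma~\ref{mean} shows that $\int|\zeta(\frac12+it+iu)|^2w(t)\,dt\le T^{\eta+o(1)}$ for $|u|\le L^{B+2}$. By Chebyshev's inequality and \eqref{saving}, the $t$ satisfying \eqref{classA} have weight at most
$$XY^{1-2\sigma}T^{\eta+o(1)}\le T^{-\delta_0/2+o(1)}.$$

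Consider \eqref{classB} for a given $N$. Let $k$ be the least positive integer with $N^k\ge Y$. Then $k=O(1)$, $N^k\le Y^2$ and $(2N)^k\le T$. Let $D(s)$ be the $k$-th power of the Dirichlet polynomial in \eqref{classB}. Its coefficients are at most $T^{o(1)}$ and are supported in $(N^k,(2N)^k]$. By Lemma~\ref{mean} and \eqref{saving}, for $\sigma'\ge\sigma-1/L$ and real $u$,
$$
\int|D(\sigma'+iu+it)|^2w(t)\,dt\le T^{o(1)}N^{k(1-2\sigma)}\big(T^\eta+N^kT^{\kappa-1}\big)\le T^{-\delta_0+o(1)}.
$$
On the other hand, subharmonicity on the disc of radius $1/L$ around $\rho$ gives
$$
L^{-2k}\ll|D(\rho)|^2\le L^2\int_{\sigma-1/L}^2\int_{|u|\le L^B+1}|D(\sigma'+iu+it)|^2\,du\,d\sigma'.
$$
So the $t$ satisfying \eqref{classB} have weight at most $T^{-\delta_0+o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{primes}]
It suffices to treat the real part $f=\sum_{p\le P}x_p$, where $x_p=\re(c_pp^{-it})\in[-1,1]$. Let $k$ be the largest even integer with $P^k\le T$, so that $L/\ell\ll k\le L\le P$. For a set $S$ of primes up to $P$, let $e_j(S)$ be the $j$-th elementary symmetric function of $(x_p)_{p\in S}$. We write $e_j$ when $S$ contains all these primes.

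The function $e_k$ is a linear combination of terms $(u/v)^{-it}$ with $(u,v)=1$ and $uv\le T$. Each fraction occurs at most once, with a coefficient of modulus at most $1$. By Lemma~\ref{count},
\begin{equation}\label{ek}
\Big|\int e_k\,w\Big|\ll T^\kappa.
\end{equation}
With $f_0=4\sqrt{kP}\ge4k$, we claim the pointwise inequality
\begin{equation}\label{pointwise}
|f|^k\le(2k)^ke_k+(7f_0)^k.
\end{equation}

Suppose first that $|f|\le f_0$. For complex $s$ we have $|1+sx_p|\le\exp(x_p\re s+|s|^2/2)$. Cauchy's estimate for $\prod_p(1+sx_p)$ on the circle $|s|=k/f_0$ gives
$$|e_k|\le(f_0/k)^ke^{k+k/32}\le(3f_0/k)^k,$$
and \eqref{pointwise} follows.

Now suppose that $|f|>f_0$. As $k$ is even, we may assume $f>0$. Put $\lambda=f/(2k)\ge2$. We show by induction on $j=1,\dots,k$ that
$$
e_j(S)\ge\lambda e_{j-1}(S)>0\qquad\text{whenever $S$ omits at most $k-j$ of the primes.}
$$
For $j=1$ this holds because $e_1(S)\ge f-k\ge\lambda$. For $j\ge2$ and $p\in S$, the induction hypothesis for $S_p=S\setminus\{p\}$ gives
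$$
e_{j-1}(S)=e_{j-1}(S_p)+x_pe_{j-2}(S_p)\ge\tfrac12\lambda e_{j-2}(S_p)>0.
$$
Consequently
$$
je_j(S)=e_1(S)e_{j-1}(S)-\sum_{p\in S}x_p^2e_{j-2}(S_p)\ge\Big(f-k-\frac{4kP}f\Big)e_{j-1}(S)\ge\frac f2\,e_{j-1}(S).
$$
This completes the induction. Thus $e_k\ge\lambda^k$, which proves \eqref{pointwise}.

By H\"older's inequality, \eqref{ek} and \eqref{pointwise} we get $\int|f|w\ll kT^{\kappa/k}+f_0$. Finally $T<P^{k+2}$, so $T^{\kappa/k}\le P^{\kappa+2/k}\ll P^\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{resonator}]
The quotient in \eqref{E} is invariant under dilation. So there is a profile, trivial outside some interval $[1/b,b]$, with
$$
h:=\int H(P_x)\,dx<\kappa,\qquad I:=\int x^{-\alpha}G(P_x)\,dx>c.
$$
Let $\mathcal P$ be the set of primes in $[y/b,by]$, and let $\nu$ be the product measure on $\mathbb Z^{\mathcal P}$ with marginals $P_{p/y}$. The prime number theorem gives $\#\mathcal P\ll L$, $\sum_{p\in\mathcal P}p^{-\alpha}\ll V$ and
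\begin{equation}\label{pnt}
\sum_{p\in\mathcal P}H(P_{p/y})=(h+o(1))L,\qquad\sum_{p\in\mathcal P}\frac{G(P_{p/y})}{p^\alpha}=(I+o(1))V.
\end{equation}

Fix $h'\in(h,\kappa)$. Under $\nu$, the variable $-\log\nu(a)$ has mean $(h+o(1))L$ and variance $O(L)$. Hence $\mathcal A=\{a:\nu(a)\ge T^{-h'}\}$ satisfies $\nu(\mathcal A)=1-o(1)$ and $\#\mathcal A\le T^{h'}$. Let $r(a)=\sqrt{\nu(a)/\nu(\mathcal A)}$ on $\mathcal A$, and $r(a)=0$ elsewhere. Then $\|r-\sqrt\nu\|_2=o(1)$. Writing $\mathbf e_p$ for the unit vectors, we get, uniformly in $p\in\mathcal P$,
\begin{equation}\label{corr}
\sum_ar(a)r(a+\mathbf e_p)=G(P_{p/y})+o(1).
\end{equation}

Let $\varphi$ be the centred Gaussian density with standard deviation $L/T$. Put $x_a=\sum_pa_p\log p$ and
$$
g(x)=\Big(\sum_ar(a)^2\varphi(x-x_a)\Big)^{1/2},\qquad w_0=\frac{|\wh g|^2}{2\pi}.
$$
Then $w_0$ is an even continuous probability density, and $\wh w_0(\xi)=\int g(x)g(x+\xi)\,dx\ge0$. By the Cauchy--Schwarz inequality,
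$$g(x)g(x+\log p)\ge\sum_ar(a)r(a+\mathbf e_p)\varphi(x-x_a),$$
so $\wh w_0(\log p)$ is at least the sum in \eqref{corr}. Also
$$\int g\le\sum_ar(a)\int\sqrt\varphi\ll(T^{h'}L/T)^{1/2},$$
so $w_0\ll LT^{h'-1}$. Finally, $g(x)$ is the Euclidean norm of the vector $(r(a)\sqrt{\varphi(x-x_a)})_a$, and therefore
$$
\int t^2w_0(t)\,dt=\int(g')^2\le\int\big((\sqrt\varphi)'\big)^2=\frac{T^2}{4L^2}.
$$

It follows that $w_0(t)\Lambda_0(2t/T)$ differs from $w_0$ by at most $1/L$ in $L^1$. It has a non-negative Fourier transform, and after normalization it is a $\kappa$-weight $w$ with $\wh w(\log p)\ge G(P_{p/y})-o(1)$. The lemma follows from \eqref{pnt}.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{secth3}

We first replace $F$ by a Dirichlet polynomial. Fix a smooth even function $\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $X$ be a fixed positive power of $T$, and put
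$$
F_X(t)=\sum_m\frac{a(m)}{m^{\alpha+it}}\,\chi\Big(\frac{\log m}{\log X}\Big),\qquad k(u)=\frac{\log X}{2\pi}\,\wh\chi(u\log X).
$$
The function $k$ is entire, $\int|k|\ll1$, and $k(u)\ll_BLX^{|\im u|}(1+|u|)^{-B}$ for every $B$. Termwise integration shows that $F_X(t)$ is the integral of $F(\alpha+it+iu)k(u)$ along $\im u=-2$. Move this line to the real axis. For $2X\le t\le T^{C+1}$, the possible residue and the range $|u|>X$ contribute $O(1)$. Hence for such $t$,
\begin{equation}\label{smooth}
|F_X(t)|\ll1+\max_{|u|\le X}|F(\alpha+it+iu)|.
\end{equation}

We may assume that $\delta\le1/4$. With a large constant $C_1$, set
$$
y=C_1A^{1/(1-\alpha)}L\ell,\qquad d=\lfloor\delta L/100\rfloor,\qquad\Delta=T^{\delta/4-1}.
$$
Then $\log y\sim\ell$. Since $F$ is admissible, there is $c_1=c_1(F)>0$ such that
$$\mathcal B=\{p\in(y,2y]:\ |a(p)|\ge c_1\}$$
has $n\ge c_1y/\log y$ elements. If $C_1$ is large enough, then $L\le n\le L^2$.

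For a vector $\ve=(\ve_p)$ with entries in $\{-1,0,1\}$, write $|\ve|=\sum|\ve_p|$ and $q_\ve=\prod p^{\ve_p}$. Call $Q\subset\mathcal B$ \emph{independent} if $|\log q_\ve|>\Delta$ for every non-zero $\ve$ supported in $Q$. Subsets of independent sets are independent.

\medskip
\emph{Case 1: no independent set has $d$ elements.} We prove (i). The counting argument is adapted from Pisier's extraction of quasi-independent sets in the theory of Sidon sets \cite{pisier}.

From any $S\subset\mathcal B$ we can repeatedly remove the support of a non-zero $\ve$ with $|\log q_\ve|\le\Delta$, until an independent set remains. So $S$ is the disjoint union of a set of at most $d$ elements and the support of some $\ve$ with $|\log q_\ve|\le n\Delta$. Let $\varrho=10d/n\le1/2$. Summing $\varrho^{\#S}$ over all $S$ gives
$$
e^{8d}\le(1+\varrho)^n\le Z\sum_{j\le d}\frac{(10d)^j}{j!}\le Z(10e)^d,\qquad\text{where }Z=\sum_{|\log q_\ve|\le n\Delta}\varrho^{|\ve|}.
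$$
Hence $Z\ge e^{4.6d}$. Put $T_1=1/(n\Delta)$, $f(t)=\sum_{p\in\mathcal B}\cos(t\log p)$ and
$$
w_1(t)=\frac1{T_1}\Lambda_0\Big(\frac t{T_1}\Big)\prod_{p\in\mathcal B}\big(1+2\varrho\cos(t\log p)\big).
$$
Both $w_1$ and $\wh w_1$ are non-negative. Since $\wh\Lambda_0\ge1/2$ on $[-1,1]$, we have $\int w_1\ge Z/2$. The product is at most $e^{2\varrho f(t)}\le e^{20d}\le T^{\delta/5}$. Thus $w=w_1/\int w_1$ is a $(\delta/2)$-weight.

Where $f\le n/5$, the product is at most $e^{4d}$, so this set has weight at most $2e^{-0.6d}$. Therefore $\sum_{p\in\mathcal B}\wh w(\log p)=\int fw\ge n/6$, and
$$
\sum_{y<p\le2y}\frac{\wh w(\log p)}{p^\alpha}\ge\frac{c_1}{12}\,\frac{y^{1-\alpha}}{\log y}.
$$
Now $y^{1-\alpha}/\log y\sim C_1^{1-\alpha}AV$. So Proposition~\ref{prop}, with $\theta=0$ and $\tau=c_1/13$, gives (i) if $C_1$ is large enough.

\medskip
\emph{Case 2: there is an independent set $Q$ with $d$ elements.} We prove (ii). From now on $\ve$ runs over $\{-1,0,1\}^Q$, and $X=\sqrt T$. Fix a smooth even $\Phi\ge0$, supported in $[-1/4,1/4]$, with $\int\Phi=1$ and $\wh\Phi\ge0$. The function
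$$
w_2(t)=\frac1T\Phi\Big(\frac tT\Big)\prod_{p\in Q}\big(1+\cos(t\log p)\big)
$$
has $\wh w_2(x)=\sum_\ve2^{-|\ve|}\wh\Phi(T(x-\log q_\ve))$. Independence and the rapid decay of $\wh\Phi$ give $\int w_2=1+o(1)$. As $w_2\ll2^d/T$, its normalization is a $(1/3)$-weight. By the Cauchy--Schwarz inequality and Lemma~\ref{mean},
\begin{equation}\label{offdiag}
\sum_{m\le X}\sum_\ve\frac{2^{-|\ve|}}{m^\alpha}\,\wh\Phi\Big(T\log\frac m{q_\ve}\Big)=\int\sum_{m\le X}m^{-\alpha-it}\,w_2(t)\,dt\ll e^{C_0L/\ell}.
\end{equation}

Let $r\in(0,1/2)$ be a small constant, $\omega_p=\overline{a(p)}/|a(p)|$ and $U'=U+T/2$. As resonator we take the Riesz product
$$
R(t)=\frac1T\Phi\Big(\frac{t-U'}T\Big)\prod_{p\in Q}\big(1+2r\re(\omega_pp^{it})\big).
$$
It is non-negative, and $\int R=1+o(1)$ by independence. With $\omega^\ve=\prod\omega_p^{\ve_p}$ we have
$$
\int F_XR=\sum_\ve\sum_{m\le X}r^{|\ve|}\omega^\ve\,\frac{a(m)}{m^\alpha}\,\chi\Big(\frac{\log m}{\log X}\Big)\Big(\frac{q_\ve}m\Big)^{iU'}\wh\Phi\Big(T\log\frac m{q_\ve}\Big).
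$$

Put $k_0=L/(5\ell)$. By \eqref{offdiag} and the divisor bound, the terms with $|\ve|>k_0$ contribute at most $(2r)^{k_0}e^{O(L/\ell)}$, where the implied constant does not depend on $r$. We fix $r$ so small that this is $o(1)$.

If $|\ve|\le k_0$, then $q_\ve=u/v$ with $uv\le(2y)^{k_0}\le T^{1/4}$. For $m\ne q_\ve$ we then have $|\log(m/q_\ve)|\ge T^{-1/4}/2$, so these terms contribute $o(1)$ in total. For $m=q_\ve$ the entries of $\ve$ are $0$ or $1$, the factor $\chi$ equals $1$, and the term is $\prod_{\ve_p=1}r|a(p)|p^{-\alpha}$. Dropping the condition $|\ve|\le k_0$ from the sum of these products changes it by at most $2^{-k_0}\exp(O(dy^{-\alpha}))=o(1)$. Hence
$$
\int F_XR=\prod_{p\in Q}\Big(1+\frac{r|a(p)|}{p^\alpha}\Big)+o(1).
$$
The logarithm of the product is $\gg dy^{-\alpha}\gg A^{-\alpha/(1-\alpha)}V$, which tends to infinity. Since $R$ is supported in $[U+T/4,U+3T/4]$, statement (ii) follows from \eqref{smooth}. \qed

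\section{Concluding remarks}\label{secconc}

Theorem~\ref{th1} falls short of the constant $\mathcal E_\alpha$ by the factor $(\alpha/2)^{1-\alpha}$, which lies between $1/2$ and $1$. This loss comes from the term $j=2$ in \eqref{harm} and not from the zeros, so the Riemann Hypothesis would not remove it from our argument.

In the single direction $\theta=0$, the usual positivity argument avoids the loss. Take $w$ from Lemma~\ref{resonator} with any $\kappa<1$, let $X=T^{(1-\kappa)/4}$, and put $\Pi(t)=\prod_{y/b\le p\le by}(1+p^{-\alpha-it})$. Jensen's inequality gives $\int|\Pi|^2w\gg e^{2cV}$. The terms of $\Pi$ beyond $\sqrt X$ have $\gg L/\ell$ prime factors and contribute $o(1)$ to $\Pi$. So \eqref{major} gives $\int|F_X|^2w\gg e^{2cV}$ for $F=\zeta$. The range $|t|\le2X$ contributes $O(X^3T^{\kappa-1})=o(1)$. By \eqref{smooth}, and letting $\kappa\to1$,
$$\max_{0\le t\le T}\log|\zeta(\alpha+it)|\ge(\mathcal E_\alpha-o(1))V.$$

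We do not reach the constant conjectured by Lamzouri \cite{lamz}, which has order $(2\alpha-1)^{-1/2}$ as $\alpha\to1/2$. Proposition~\ref{prop} uses nothing about the weight beyond its definition, so any better weight in Lemma~\ref{resonator} improves the constant in all directions at once.

Nor can we exclude alternative (i) of Theorem~\ref{th3}, so the order $V$ on every interval $[T,2T]$ remains unproved. It would be enough to find fixed $A$ and $\delta$ such that, for all large $T$, the set of $t\le T$ with $\log|\zeta(\alpha+it)|\ge AV$ has measure less than $T^{1-\delta}$. The large deviation estimates of \cite{lamz} reach only the level $(\log T)^{1-\alpha}/\log\log T$. A dichotomy of a different kind, between $\zeta$ and Dirichlet $L$-functions on the critical line, appears in \cite{bdhhs}.

\end{document}
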